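\documentclass[10pt]{amsart}
\usepackage{amssymb}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\eps{\varepsilon}
\def\vp{\varphi}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]

\title[Martin boundary on solvable groups]{Martin boundary of a non-centered random walk on a solvable group of exponential growth.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Martin boundary, harmonic function, Markov-additive process, lamplighter group, Baumslag--Solitar group, Sol}
\subjclass{60J50, 60J45, 60B15, 31C35}

\begin{document}

\begin{abstract}
We determine the positive harmonic functions of every irreducible, finitely supported, non-centered random walk on a lamplighter group $F\wr\Z$ with finite abelian $F$, on a Baumslag--Solitar group $BS(1,n)$, and on a group $\Z^d\rtimes_M\Z$ with $M$ hyperbolic. No isotropy is assumed. The minimal Martin boundary is the disjoint union of the stable and the unstable space, and the Martin kernel converges along an explicit class of sequences which exhausts the boundary. The full boundary can be much larger than the minimal one: on a lattice of Sol, the minimal boundary consists of two lines, while the Martin boundary may contain a two-dimensional torus. The proof combines Cram\'er's transform, a uniform bound on local times and an exchange of excursions between two trajectories.
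\end{abstract}
\maketitle

\section{Introduction.}

We first fix the vocabulary of boundary theory and state the classical facts that will be used.

Let $(Z(n))$ be an irreducible transient Markov chain, possibly killed, on a countable set $E$. We assume that its transition probabilities $p(x,y)$ have finite range, and we choose a point $e\in E$. The Green function and the Martin kernel are
\[
G(x,y)=\sum_{n\ge 0}\P_x(Z(n)=y),\qquad K(x,y)=\frac{G(x,y)}{G(e,y)}.
\]
The Martin boundary is the set of pointwise limits of $K(\cdot,y_n)$ along sequences leaving every finite set. These limits are positive harmonic functions, that is, solutions of $h(x)=\sum_y p(x,y)h(y)$. A positive harmonic function $h$ is minimal if every non-negative harmonic function below $h$ is a multiple of $h$. The $h$-process is the chain with transition probabilities $p(x,y)h(y)/h(x)$, and $\P^h_x$ denotes its law. The following facts can be found in \cite{Dynkin} and \cite[Section 24]{Woess}.
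\begin{enumerate}
\item[(M1)] The minimal harmonic functions with $h(e)=1$ form a subset of the Martin boundary, called the minimal boundary. Every positive harmonic function $h$ is the integral of a unique finite measure $\nu_h$ on this subset.
\item[(M2)] Under $\P^h_x$, the functions $K(\cdot,Z(n))$ converge almost surely to a point $k$ of the minimal boundary, whose law is $k(x)\nu_h(dk)/h(x)$. If $h$ is minimal, every shift-invariant event has probability $0$ or $1$, and this value does not depend on $x$.
\end{enumerate}

For general finitely supported random walks, the boundary is known on few groups. The basic cases are free groups (Dynkin and Malyutov \cite{DM}), the lattice $\Z^d$ (Ney and Spitzer \cite{NS}) and hyperbolic groups (Ancona \cite{Ancona}). On nilpotent groups the minimal harmonic functions are exponentials, by a theorem of Margulis \cite{Margulis}.

The starting point of this paper is the work of Ignatiouk-Robert \cite{IR20} on a non-centered walk killed outside a convex cone of $\Z^d$. She identifies the limits of the Martin kernel in the directions where the twisted walk has a non-integrable exit time, and in all directions when the cone is $C^1$. Her method extends the one developed for Markov-additive processes in \cite{FM,IR08}. After Cram\'er's transform, it relies on a ratio limit theorem with the following key hypothesis: a given translation can be performed from any point, in bounded time, with probability bounded from below. Since increments commute, that translation can be inserted anywhere along a trajectory.

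We study Markov-additive processes for which this hypothesis fails at an exponential rate. Their state space is $A\times\Z$ with $A$ abelian, and an additive step $b$ taken at height $s$ moves the process by $\vp^s b$, where $\vp$ is a hyperbolic automorphism. This class contains the random walks on the standard solvable groups of exponential growth: lamplighter groups, Baumslag--Solitar groups $BS(1,n)$ and lattices $\Z^2\rtimes\Z$ of Sol.

On these groups the bounded harmonic functions are well understood (Kaimanovich and Vershik \cite{KV}, Kaimanovich \cite{Kai}). Bougerol and \'Elie \cite{BE} constructed non-constant positive harmonic functions for centered walks on polycyclic groups of exponential growth. Complete descriptions of the positive harmonic functions have been obtained for special models, and these are the results closest to ours. Woess \cite{Woess05} and Brofferio and Woess \cite{BW05,BW06} treated simple and semi-isotropic walks on Diestel--Leader graphs, with or without drift. These include the lamplighter walks that randomize the lamps they visit. Brownian motion was treated on Sol in \cite{BSW}, and on treebolic space in \cite{BSSW}. In all these models the process projects to a Markov process on each of two hyperbolic factors, and harmonic functions are lifted from the factors. A general random walk has no such projections. To our knowledge, the minimal boundary was not known for general finitely supported walks on lamplighter groups, nor for any finitely supported walk on a lattice of Sol.

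We solve this problem for all irreducible, finitely supported, non-centered walks on these groups. The minimal boundary is the one suggested by the special models. The full Martin boundary is not: it involves a compact group which is invisible in those models. The argument has five steps.

i) Cram\'er's transform turns a non-centered walk into a walk killed at a uniformly positive rate.

ii) A trajectory conditioned on its two endpoints spends a bounded expected time at each height, whatever the endpoints. Indeed, everything it does inside a window of heights can be redone in a time linear in the width of the window, and the excursions outside the window can be regrouped because their increments commute.

iii) Regrouping the excursions at a single height gives an inequality of Ancona's type, although the group is not hyperbolic.

iv) Two independent conditioned trajectories with similar targets cross some height in the same way, with high probability. Exchanging their outer excursions gives a ratio limit theorem, and hence the convergence of the Martin kernel.

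v) Steps ii)--iv) identify the minimal boundary. A quantitative form of ii) shows that the additional compact group does occur.

Deducing minimality from an inequality as in iii) is Ancona's idea \cite{Ancona}. The counting of local modifications in ii) and iv) is in the spirit of Kesten's pattern theorem and of the mass gap estimates for self-avoiding walks, see \cite{MS}. The compact group and its dense homoclinic subgroup are familiar in algebraic dynamics \cite{LS}.

\section{Main Results}

Let $V_+$ and $V_-$ be two non-trivial abelian groups. Each carries a translation-invariant distance $|v-v'|$ whose closed balls are compact. The elements of $V=V_+\times V_-$ are written $v=(v^+,v^-)$. We assume that
\begin{enumerate}
\item[(G1)] {\em $\vp$ is an automorphism of $V$ preserving $V_+$ and $V_-$, and for some $1<\lambda\le\Lambda$,
\[
\Lambda^{-1}|v|\le|\vp v|\le\lambda^{-1}|v|\ \text{ on }V_+,\qquad \lambda|v|\le|\vp v|\le\Lambda|v|\ \text{ on }V_-;
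\]}
\item[(G2)] {\em $A$ is a discrete subgroup of $V$ with $\vp A=A$, and $\T=V/A$ is compact.}
\end{enumerate}
Our state space is the group $\Gamma=A\rtimes\Z$, with product $(a,s)(b,k)=(a+\vp^sb,s+k)$ and identity $e$. The integer $s(x)=s$ is the {\em height} of $x=(a,s)$. We define a homomorphism $\pi:A\to\T$ by
\[
\pi(b)=(b^+,0)+A=-(0,b^-)+A .
\]
The main examples are the following.
\begin{itemize}
\item[--] {\em Lamplighter groups $F\wr\Z$}, with $F\ne\{0\}$ finite abelian. Here $A$ consists of the finitely supported configurations $\Z\to F$, and $\vp$ is the shift to the right. The groups $V_+$ and $V_-$ consist of the configurations whose support is bounded on the left, respectively on the right, and $A$ is embedded diagonally. Then $\T=F^\Z$ and $\pi(b)=b$.
\item[--] {\em Baumslag--Solitar groups $BS(1,n)$}, $n\ge2$. Here $A=\Z[1/n]$, $\vp$ is the multiplication by $n$, $V_+=\prod_{p|n}\Q_p$ and $V_-=\R$. The group $\T$ is a solenoid.
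\item[--] {\em Polycyclic groups $\Z^d\rtimes_M\Z$}, where $M\in GL_d(\Z)$ has no eigenvalue of modulus one. Here $V_+$ and $V_-$ are the stable and unstable subspaces of $M$, with adapted norms, and $\T=\R^d/\Z^d$. For $d=2$ and $\operatorname{tr}M>2$, $\det M=1$, these are lattices of Sol.
\end{itemize}

We begin with a killed Markov-additive process on $\Gamma$, which need not be homogeneous in the height. Its transition probabilities are $p(x,xg)=\mu_{s(x)}(g)$, and we assume that
\begin{enumerate}
\item[(A1)] {\em all the measures $\mu_s$ are supported by one finite set $\Sigma$, which generates $\Gamma$ as a semigroup;}
\item[(A2)] {\em there is $0<\eps\le1/3$ such that $\mu_s(g)\ge\eps$ for all $s\in\Z$ and $g\in\Sigma$;}
\item[(A3)] {\em there is $\theta<1$ such that $\sum_g\mu_s(g)\le\theta$ for all $s\in\Z$.}
\end{enumerate}
The number $G(x,y)$ is the total weight of the finite trajectories from $x$ to $y$. Dividing these weights by $G(x,y)$ gives a probability measure $\P_{x,y}$. Let $L_k$ be the number of steps of a trajectory that are taken from height $k$.

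\begin{theorem}\label{th1}
Assume (A1)--(A3) and put $\ell=\log(1/\eps)$. There is a constant $C$, depending only on the data (G1)--(G2), on $\Sigma$ and on $\theta$, such that for all $x,y\in\Gamma$, $k\in\Z$ and $n\ge0$,
\[
\P_{x,y}(L_k\ge n)\le e^{C\ell^2}\theta^{n/4}\qquad\text{and}\qquad \E_{x,y}(L_k)\le C\ell^2 .
\]
\end{theorem}
This theorem is proved in Section~\ref{s3}. Its first consequence, proved in Section~\ref{s4}, is an analogue of Ancona's inequality.

\begin{theorem}\label{th2}
Assume (A1)--(A3). For every $\rho>0$ there is $C>0$ with the following property. If $x=(a,s)$, $z=(c,k)$ and $y=(b,s')$ satisfy
\[
s\le k\le s',\qquad |\vp^{-k}(c-a)^-|\le\rho,\qquad|\vp^{-k}(b-c)^+|\le\rho,
\]
then $G(x,y)\le C\,G(x,z)G(z,y)$.
\end{theorem}

We now describe the sequences along which the Martin kernel converges.

\begin{defi}
A sequence $y_n=(b_n,s_n)$ leaving every finite set is {\em regular} if
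\begin{enumerate}
\item $s_n$ has a limit $s_\infty\in\Z\cup\{\pm\infty\}$, and $\pi(b_n)$ has a limit in $\T$;
\item $b_n^+$ has a limit in $V_+\cup\{\infty\}$, unless $s_\infty=-\infty$;
\item $b_n^-$ has a limit in $V_-\cup\{\infty\}$, unless $s_\infty=+\infty$.
\end{enumerate}
\end{defi}
By compactness, every sequence leaving the finite sets has a regular subsequence. The next theorem therefore produces all the points of the Martin boundary.

\begin{theorem}\label{th3}
Assume (A1)--(A3). For every regular sequence $(y_n)$, the functions $K(\cdot,y_n)$ converge pointwise. Their limit depends only on the limits required in the definition.
\end{theorem}
The proof is given in Section~\ref{s5}.

For $\xi\in V_+$ we write $y_n\to\xi$ if $s_n\to+\infty$ and $b_n^+\to\xi$. For $\xi\in V_-$ we write $y_n\to\xi$ if $s_n\to-\infty$ and $b_n^-\to\xi$. Such sequences exist for every $\xi$ in the disjoint union $V_+\sqcup V_-$, and they are regular. Let $k_\xi$ be the corresponding limit of the Martin kernel.

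\begin{theorem}\label{th4}
Under (A1)--(A3), the following assertions hold.
\begin{enumerate}
\item The map $\xi\mapsto k_\xi$ is a homeomorphism from $V_+\sqcup V_-$ onto the minimal Martin boundary.
\item $K(\cdot,y_n)\to k_\xi$ if and only if $y_n\to\xi$.
\item Every positive harmonic function equals $\int k_\xi\,\nu(d\xi)$ for a unique finite measure $\nu$ on $V_+\sqcup V_-$.
\end{enumerate}
\end{theorem}
The proof is given in Section~\ref{s6}.

Consider next a homogeneous random walk, with $p(x,xg)=\mu(g)$ for a probability measure $\mu$ on $\Gamma$. We introduce two conditions:
\begin{enumerate}
\item[(B1)] {\em the support of $\mu$ is finite and generates $\Gamma$ as a semigroup;}
\item[(B2)] {\em the walk is non-centered: $m=\sum_g s(g)\mu(g)\ne0$.}
\end{enumerate}
Put $R(\alpha)=\sum_g e^{\alpha s(g)}\mu(g)$.

\begin{theorem}\label{th5}
Under (B1) and (B2), the conclusions of Theorems~\ref{th2}, \ref{th3} and \ref{th4} hold for the random walk with step distribution $\mu$. Under (B1) alone, they hold for the kernel $\mu/t$, for every $t>\inf R$.
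\end{theorem}

In particular, suppose that $m>0$ and let $\nu$ be the law on $V_+$ of the limit of the walk started at $e$. By (M2), each translate $g\nu$ has a continuous density with respect to $\nu$, namely $\xi\mapsto k_\xi(g)$.

Our last result shows that the coordinate $\pi(b_n)$ cannot be omitted from Theorem~\ref{th3}. For $\tau\in\T$, let $f_\tau$ be the limit of $K(\cdot,y_n)$ when $s_n\to+\infty$, $b_n^+\to\infty$ and $\pi(b_n)\to\tau$.

\begin{theorem}\label{th6}
\begin{enumerate}
\item Under (B1) and (B2), there is a closed $\vp$-invariant subgroup $H_\mu\subset\T$ such that $\tau\mapsto f_\tau$ induces a homeomorphism from $\T/H_\mu$ onto a set of non-minimal points of the Martin boundary.
\item Let $B\subset A\setminus\{0\}$ be a finite symmetric set such that $B\times\{0\}$ and $(0,1)$ generate $\Gamma$. Fix $q\in(0,1)$ with $q\neq1/2$, and let
\[
\mu=(1-\sigma)\bigl(q\,\delta_{(0,1)}+(1-q)\,\delta_{(0,-1)}\bigr)+\frac{\sigma}{|B|}\sum_{b\in B}\delta_{(b,0)} .
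\]
Then $H_\mu\ne\T$ for all sufficiently small $\sigma>0$.
\end{enumerate}
\end{theorem}
Theorems~\ref{th5} and \ref{th6} are proved in Section~\ref{s7}.

If the characteristic polynomial of $M$ is irreducible, every proper closed $M$-invariant subgroup of $\R^d/\Z^d$ is finite. The Martin boundary of the walk in (2) then contains a $d$-dimensional torus. On a lattice of Sol it contains a $2$-torus, while the minimal boundary is a pair of lines.

In contrast, consider a nearest neighbor lamplighter walk which randomizes the lamps at both ends of each step. Its Green function depends only on the two heights and on the extreme sites where the two configurations differ, so that $H_\mu=\T$. The Martin compactification of a lamplighter group therefore depends on the choice of the non-centered finitely supported measure.

Two questions are not settled here. We do not treat the critical value $t=\inf R$, and in particular not the harmonic functions of a centered walk. Nor do we decide, for a general $\mu$, exactly which regular sequences have the same non-minimal limit.

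\section{Proof of Theorem~\ref{th1}.}\label{s3}

In this section, constants $C$ depend only on the data (G1)--(G2), on $\Sigma$ and on $\theta$. We put $r=\max_{g\in\Sigma}|s(g)|\ge1$.

\subsection{Preliminary results}
For $k\in\Z$, the size of $v\in V$ seen from height $k$ is
\[
\|v\|_k=\max\{|\vp^{-k}v^+|,\,|\vp^{-k}v^-|\}.
\]
By (G1), $\|v\|_{k\pm1}\le\Lambda\|v\|_k$. By (G2), the number of $a\in A$ with $\|a\|_k\le\rho$ is finite and does not depend on $k$. Again by (G2), there is $\rho_0\geq1$ such that
\begin{equation}\label{e:net}
\text{for all $v\in V$ and $k\in\Z$, some $a\in A$ satisfies $\|a-v\|_k\le\rho_0$.}
\end{equation}
Letting $k\to\pm\infty$, we see that $A$ projects densely to $V_+$ and to $V_-$.

A {\em path} $\gamma$ is an initial height together with a finite word in the alphabet $\Sigma$. A step $g=(b,k)$ taken from height $s$ leads to height $s+k$. It has weight $\mu_s(g)$ and increment $\vp^sb$. The weight $w(\gamma)$ is the product of the weights of the steps, and the increment $I(\gamma)\in A$ is the sum of their increments. The trajectories from $(a,s)$ to $(b,s')$ correspond to the paths from height $s$ to height $s'$ with increment $b-a$. The paths of length $n$ from a given height have total weight at most $\theta^n$, and each of them has weight at least $\eps^n$.

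Let $I_{\ge k}(\gamma)$ be the sum of the increments of the steps taken from heights $\ge k$, and define $I_{<k}$ and $I_{\le k}$ similarly. With
\[
N_k(\gamma)=\sum_{j\in\Z}\lambda^{-|j-k|}L_j(\gamma),
\]
condition (G1) gives
\begin{equation}\label{e:carry}
|\vp^{-k}I_{\ge k}(\gamma)^+|+|\vp^{-k}I_{<k}(\gamma)^-|\le C\,N_k(\gamma).
\end{equation}

Fix words representing $(0,1)$ and $(0,-1)$. Their powers give, for all heights $i,j$, a path from $i$ to $j$ with increment $0$ and length at most $C|i-j|$. We call it a {\em link}. The next lemma is the well-known exponential distortion of $A$ in $\Gamma$.

\begin{lemma}\label{l:write}
For all $k\in\Z$ and $a\in A$ there is a path $\omega_k(a)$ from height $k$ to height $k$, with increment $a$ and length at most $C\log(2+\|a\|_k)$.
\end{lemma}
\begin{proof}
Replacing $a$ by $\vp^{-k}a$, we may take $k=0$. Let $n\ge1$ be the least integer with $\|a\|_0\le\lambda^n$. By \eqref{e:net} we can choose $a_j\in A$, $-n\le j\le n$, with $\|a_j-(a^+,0)\|_j\le\rho_0$. The choices $a_{-n}=0$ and $a_n=a$ are allowed, and we make them. Then $\|a_{j+1}-a_j\|_j\le(1+\Lambda)\rho_0$, so the elements
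\[
(a_j,j)^{-1}(a_{j+1},j+1)=\bigl(\vp^{-j}(a_{j+1}-a_j),1\bigr)
\]
lie in a fixed finite set. Follow the link from $0$ to $-n$, pass through the points $(a_j,j)$, and follow the link from $n$ to $0$. This takes at most $Cn$ steps.
\end{proof}

Suppose that $\Z$ is partitioned into intervals, called {\em zones}. A {\em run} of a path is a maximal block of consecutive steps taken from one zone. It is {\em complete} if its final height lies outside that zone. Only the last run of a path can be incomplete. The {\em pattern} of a path is the list of the initial and final heights of its runs.

\begin{lemma}\label{l:read}
Let a path be formed by concatenating, in a prescribed order, some prescribed paths and some runs with prescribed zones. Suppose that all these runs are complete, except possibly one which is placed at the very end. Then the resulting path determines the runs.
\end{lemma}
\begin{proof}
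Read the path from the beginning. Prescribed pieces have known lengths, and a complete run stops when the height first leaves its zone.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}.}
The hypotheses are invariant under shifts of the height, so we take $k=0$. Fix an integer $Q\ge1$, to be chosen below. For a path $\gamma$ from $x$ to $y$, put $B_j=\sum_{|i-j|\le r}L_i$. Let $j_1,j_2\ge1$ be the least integers with $B_{-j_1}\le Q$ and $B_{j_2}\le Q$. Let $T\ge L_0$ be the number of steps taken from the window $[-j_1,j_2]$.

Every non-zero $j\in[-j_1+r,j_2-r]$ satisfies $B_j>Q$. Summing over these $j$ gives
\begin{equation}\label{e:window}
j_1+j_2\le 2r+(2r+1)T/Q .
\end{equation}

Fix the values of $j_1$, $j_2$ and $T\ge1$. We use three zones: the window, and the lower and upper half-lines outside it. Runs in the two half-lines are called {\em outer}. Each change of zone is made by a step counted in $B_{-j_1}$ or in $B_{j_2}$. Hence there are at most $2Q+1$ runs, and at most $C^Q$ possible patterns. For a given pattern, the total weight of all possible lists of runs in the window is at most $(T+1)^{2Q+1}\theta^T$.

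Now fix also the pattern and the runs in the window. Let $d$ be the sum of the increments of these runs, so that $\|d\|_0\le CT\Lambda^{j_1+j_2}$. We form a new path $\gamma^*$ by concatenating
\begin{enumerate}
\item the first run of $\gamma$, if it is outer;
\item the lower runs which are neither first nor last in $\gamma$;
\item the path $\omega_0(d)$;
\item the upper runs which are neither first nor last in $\gamma$;
\item the last run of $\gamma$, if it is outer.
\end{enumerate}
We insert links between consecutive pieces, and also at the two ends if needed, so that $\gamma^*$ goes from height $s(x)$ to height $s(y)$. Since $A$ is abelian, $I(\gamma^*)=I(\gamma)$. Thus $\gamma^*$ is a path from $x$ to $y$.

The links inside the groups (2) and (4) have bounded length. There are at most six other links, and their ends lie in $[-j_1-r,j_2+r]$. By Lemma~\ref{l:write}, the total length of the links and of $\omega_0(d)$ is at most
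\[
n_0=C\bigl(Q+j_1+j_2+\log(2+T)\bigr).
\]
These pieces are determined by the data we have fixed. By Lemma~\ref{l:read}, $\gamma^*$ determines the outer runs. The total weight of all possible lists of outer runs is therefore at most $\eps^{-n_0}G(x,y)$.

It follows that the given values of $(j_1,j_2,T)$ have $\P_{x,y}$-probability at most
\[
C^Q(T+1)^{2Q+1}\,\theta^T\exp\Bigl(C\ell\bigl(Q+j_1+j_2+\log(2+T)\bigr)\Bigr).
\]
Here $C$ does not depend on $Q$. Choose $Q=\lceil C'\ell\rceil$, with $C'$ so large that $C\ell(2r+1)/Q\le\frac12\log(1/\theta)$. Using \eqref{e:window} and summing over $j_1$ and $j_2$, we get for $n\geq 1$
\[
\P_{x,y}(T=n)\le\exp\bigl(C\ell^2+C\ell\log(2+n)\bigr)\,\theta^{n/2}.
\]
Finally, $C\ell\log(2+n)\le C''\ell^2+\frac n4\log(1/\theta)$. Both assertions of the theorem follow. \qed

\section{Proof of Theorem~\ref{th2}.}\label{s4}

From now on constants may also depend on $\eps$, and $C_Q$ denotes a constant depending in addition on $Q$. By Theorem~\ref{th1} and Markov's inequality,
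\begin{equation}\label{e:tight}
\P_{x,y}(N_k>Q)\le C/Q\qquad\text{for all $x,y,k$ and $Q>0$.}
\end{equation}
We will often use the following remark. If $N_k\le Q$, then at most $\lambda^DQ$ steps are taken from heights within distance $D$ of $k$.

Let $x,z,y$ be as in the theorem. Choose $Q$ so that the paths $\gamma$ from $x$ to $y$ with $N_k(\gamma)\le Q$ have total weight at least $G(x,y)/2$. For the zones $(-\infty,k)$ and $[k,\infty)$, these paths have a bounded number of runs and of possible patterns. Put
\[
d=c-a-I_{<k}(\gamma)=c-b+I_{\ge k}(\gamma).
\]
We bound $d^-$ from the first expression and $d^+$ from the second. By \eqref{e:carry}, $\|d\|_k\le\rho+CQ$. So $d$ also takes a bounded number of values.

Fix the pattern and $d$. Let $\gamma_1$ consist of the lower runs of $\gamma$, in their order, followed by $\omega_k(d)$. Let $\gamma_2$ consist of $\omega_k(-d)$, followed by the upper runs of $\gamma$ in their order. Insert links so that $\gamma_1$ goes from height $s$ to height $k$, and $\gamma_2$ from height $k$ to height $s'$. Since $s\le k\le s'$, all these links have their ends within distance $r$ of $k$. For the same reason all lower runs are complete, and an incomplete upper run is placed at the end of $\gamma_2$.

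The path $\gamma_1$ leads from $x$ to $z$, and $\gamma_2$ leads from $z$ to $y$. The added pieces have bounded total length, so $w(\gamma)\le C\,w(\gamma_1)w(\gamma_2)$, where $C$ now depends on $\rho$. By Lemma~\ref{l:read}, the map $\gamma\mapsto(\gamma_1,\gamma_2)$ is injective. Summing over $\gamma$, and then over the pattern and $d$, proves the theorem. \qed

\section{Proof of Theorem~\ref{th3}.}\label{s5}

\subsection{Main ideas of the proof.}
Fix a regular sequence $(y_n)$ and two points $x=(a,s(x))$ and $x'=(a',s(x'))$. In this section constants may depend on these data. Write $y=y_n$, $y'=y_{n'}$, $b=b_n$ and $b'=b_{n'}$. We will prove that
\begin{equation}\label{e:ratio}
\lim_{n,n'\to\infty}\frac{G(x,y)\,G(x',y')}{G(x',y)\,G(x,y')}=1 .
\end{equation}
Take $x'=e$. Since $K(x,\cdot)$ is bounded, \eqref{e:ratio} shows that $K(x,y_n)$ is a Cauchy sequence. Two regular sequences with the same limits can be interlaced into one regular sequence, so the second assertion of the theorem follows as well.

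To prove \eqref{e:ratio}, we construct a weight-preserving bijection between most of the pairs of paths counted in the numerator and most of those counted in the denominator.

The hypotheses are preserved when $(\vp,V_+,V_-,s)$ is replaced by $(\vp^{-1},V_-,V_+,-s)$. We call this symmetry the {\em reflection}.

Say that the sequence is {\em bounded above} if $s_\infty<+\infty$ and $b_n^-$ converges in $V_-$. Say that it is {\em bounded below} if $s_\infty>-\infty$ and $b_n^+$ converges in $V_+$. It cannot be both, since $A$ is discrete and $(y_n)$ leaves every finite set.

Let $M>r$ be an integer such that $s(x)$, $s(x')$, and $s_\infty$ if it is finite, are smaller than $M/2-r$ in absolute value. For given $M$, we always take $n,n'$ so large that $s(y)=s(y')=s_\infty$ if $s_\infty$ is finite. If $s_\infty=\pm\infty$, we require $\pm s(y)>4M$ and $\pm s(y')>4M$.

\begin{lemma}\label{l:split}
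For $n,n'$ large enough, $b'-b=u+l$ with $u,l\in A$ and
\[
|\vp^{-3M}u^+|\le1,\qquad|\vp^{3M}l^-|\le1 .
\]
One can take $u=0$ if the sequence is bounded above, and $l=0$ if it is bounded below.
\end{lemma}
\begin{proof}
If the sequence is bounded above, then $(b'-b)^-\to0$, and we take $u=0$ and $l=b'-b$. If it is bounded below, we take $l=0$ and $u=b'-b$. Otherwise, choose $\delta\in V$ in the coset $\pi(b')-\pi(b)$, with $\delta\to0$ as $n,n'\to\infty$. Put $l=((b'-b)^+,0)-\delta\in A$ and $u=b'-b-l$. Then $u^+=\delta^+$ and $l^-=-\delta^-$.
\end{proof}

We fix such $u$ and $l$, and we put $J=\{M,\dots,2M\}$. For $k\in J$, the {\em $k$-profile} of a path is the list of the initial and final heights of its runs in the zone $[k,\infty)$. The final height of an incomplete run is omitted from this list. The $(-k)$-profile is defined in the same way with the zone $(-\infty,-k]$.

\begin{defi}
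Let $\gamma$ be a path ending at $y$ and $\gamma'$ a path ending at $y'$. For $k\in J$, they {\em match at $k$} if they have the same $k$-profile and $I_{\ge k}(\gamma')-I_{\ge k}(\gamma)=u$. They {\em match at $-k$} if they have the same $(-k)$-profile and $I_{\le-k}(\gamma')-I_{\le-k}(\gamma)=l$.
\end{defi}

Let $\kappa(x,x')$ be the probability, under $\P_{x,y}\otimes\P_{x',y'}$, that $\gamma$ and $\gamma'$ match at some level of $J$ and at some level of $-J$.

\begin{lemma}\label{l:exchange}
$G(x,y)\,G(x',y')\,\kappa(x,x')=G(x',y)\,G(x,y')\,\kappa(x',x)$.
\end{lemma}
\begin{proof}
Given such a pair $(\gamma,\gamma')$, let $k_1$ be the least element of $J$ at which it matches. Let $k_2$ be the least element of $J$ such that it matches at $-k_2$. For every $i$, exchange the $i$-th runs of $\gamma$ and $\gamma'$ in the zone $[k_1,\infty)$. Do the same in the zone $(-\infty,-k_2]$. This is possible because the profiles agree. Call $\tilde\gamma$ and $\tilde\gamma'$ the paths obtained from $\gamma$ and $\gamma'$. The product of the two weights is unchanged.

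We have $I(\tilde\gamma)=I(\gamma)+u+l$ and $I(\tilde\gamma')=I(\gamma')-u-l$. If $s_\infty$ is infinite, the last runs have been exchanged. Otherwise $s(y)=s(y')$. In both cases $\tilde\gamma$ leads from $x$ to $y'$, and $\tilde\gamma'$ leads from $x'$ to $y$.

For $k\in J$ with $k\le k_1$, the exchange does not alter the $k$-profiles, and
\[
I_{\ge k}(\tilde\gamma)-I_{\ge k}(\tilde\gamma')=2u-\bigl(I_{\ge k}(\gamma')-I_{\ge k}(\gamma)\bigr).
\]
Hence $(\tilde\gamma',\tilde\gamma)$ matches at $k$ if and only if $(\gamma,\gamma')$ does. The same is true at $-k$ for $k\le k_2$. The new pair therefore has the same $k_1$ and $k_2$, and repeating the construction restores $(\gamma,\gamma')$. We have obtained a weight-preserving bijection.
\end{proof}

\subsection{Preliminary results}
Let $H(\gamma)$ be the maximal height visited by $\gamma$.

\begin{lemma}\label{l:reach}
If the sequence is bounded above, then $\lim_{M\to\infty}\sup_n\P_{x,y_n}(H\ge M)=0$. If it is not bounded above, then $\lim_{n\to\infty}\P_{x,y_n}(H\ge M)=1$ for every $M$.
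\end{lemma}
\begin{proof}
Suppose that the sequence is not bounded above. If $s_\infty=+\infty$, there is nothing to prove. Otherwise $b_n^-\to\infty$. On the event $H<M$ we have $I_{<M}=b_n-a$, so \eqref{e:carry} gives $CN_M\ge|\vp^{-M}(b_n-a)^-|$. The right-hand side tends to infinity, and \eqref{e:tight} applies.

Suppose now that the sequence is bounded above. Let $M$ be large and $M/2\le k<M$. Consider a path from $x$ to $y_n$ with $H\ge M$ and $N_k\le Q$. It has at least one and at most $C_Q$ runs in the zone $[k,\infty)$, and all of them are complete. Their total increment is $d=I_{\ge k}=b_n-a-I_{<k}$. Since $b_n^-$ is bounded, \eqref{e:carry} gives $\|d\|_k\le C(1+Q)$.

Replace the first of these runs by $\omega_k(d)$, with a link on each side. Replace each of the others by a link. The new path leads from $x$ to $y_n$, and its maximal height lies in $[k,k+C_Q]$. There are at most $C_Q$ possibilities for the pattern and $d$. Once they are fixed, the new path determines the lower runs, by Lemma~\ref{l:read}. The possible lists of removed runs have total weight at most $(1-\theta)^{-C_Q}$, and the added pieces have total length at most $C_Q$. Hence
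\[
\P_{x,y_n}(H\ge M)\le \frac CQ+C_Q\,\P_{x,y_n}(k\le H\le k+C_Q).
\]
Averaging over $k$ gives the bound $C/Q+C_Q/M$. Let $M\to\infty$ and then $Q\to\infty$.
\end{proof}

The main step is to show that matching levels exist.

\begin{lemma}\label{l:match}
We have
\[
\lim_{M\to\infty}\ \limsup_{n,n'\to\infty}\ \P_{x,y}\otimes\P_{x',y'}\bigl(\text{$\gamma$ and $\gamma'$ match at no level of $J$}\bigr)=0 .
\]
\end{lemma}
\begin{proof}
If the sequence is bounded above, then $u=0$. Two paths staying below $M$ then match at every level of $J$, and Lemma~\ref{l:reach} gives the result.

Suppose that the sequence is not bounded above. By Lemma~\ref{l:reach}, it is enough to bound the probability of the event $\mathcal B$ that both paths reach a height $\geq 3M$ and match at no level of $J$. For $0\le j\le3M$, put
\[
\Delta_j=I_{\ge j}(\gamma')-I_{\ge j}(\gamma)-u=l+a-a'+I_{<j}(\gamma)-I_{<j}(\gamma').
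\]
We bound $\Delta_j^+$ from the first expression and $\Delta_j^-$ from the second. By Lemma~\ref{l:split} and \eqref{e:carry},
\begin{equation}\label{e:delta}
\|\Delta_j\|_j\le C_0\bigl(1+N_j(\gamma)+N_j(\gamma')\bigr).
\end{equation}

Fix $Q$. Choose an integer $D>2r$, depending on $Q$, so large that for every $j$ the following paths stay at distance less than $D$ from $j$: the links with both ends within distance $r$ of $j$, and the paths $\omega_j(d)$ with $\|d\|_j\le C_0(1+2Q)$. Assume that $M>4D$. Call $k\in J$ {\em good} if the four numbers $N_{k\pm D}(\gamma)$ and $N_{k\pm D}(\gamma')$ are at most $Q$. By \eqref{e:tight}, each $k$ is good with probability at least $1-C/Q$.

\smallskip
{\em The modification.} Let $(\gamma,\gamma')\in\mathcal B$ and let $k$ be good. We use the zones $(-\infty,k-D)$, $[k-D,k+D)$ and $[k+D,\infty)$, whose runs are called low, central and high. Both paths begin with a complete low run and contain a high run. If $s_\infty=+\infty$, both end with an incomplete high run. Otherwise both end with an incomplete low run.

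We build a path $\gamma^*$ from $\gamma'$. We keep its central runs and make the following changes.
\begin{enumerate}
\item[(a)] The first run of $\gamma'$ is replaced by all the complete low runs of $\gamma$, in their order, followed by $\omega_{k-D}(-\Delta_{k-D})$.
\item[(b)] The last high run of $\gamma'$ is replaced by $\omega_{k+D}(\Delta_{k+D})$, followed by all the high runs of $\gamma$ in their order.
\item[(c)] If $s_\infty<+\infty$, the last run of $\gamma'$ is replaced by the last run of $\gamma$.
\item[(d)] All other low and high runs of $\gamma'$ are deleted.
\end{enumerate}
Links are inserted wherever consecutive heights do not fit. Each link has both ends within distance $r$ of $k-D$, or both ends within distance $r$ of $k+D$.

The path $\gamma^*$ has the same initial and final heights as $\gamma$. The difference $\Delta_{k-D}-\Delta_{k+D}$ equals the total increment of the central runs of $\gamma'$ minus that of the central runs of $\gamma$. Therefore $I(\gamma^*)=I(\gamma)$, and $\gamma^*$ leads from $x$ to $y$.

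\smallskip
{\em The pair $(\gamma^*,\gamma')$ matches at $k$.} By \eqref{e:delta} and the choice of $D$, whatever replaces a low run stays below $k$, and whatever replaces a high run stays above $k$. Thus $\gamma^*$ enters and leaves $[k,\infty)$ only during the central runs of $\gamma'$, and the two $k$-profiles coincide. Moreover,
\[
I_{\ge k}(\gamma^*)=I_{\ge k}(\gamma')-I_{\ge k+D}(\gamma')+I_{\ge k+D}(\gamma)+\Delta_{k+D}=I_{\ge k}(\gamma')-u .
\]

\smallskip
{\em It matches at no $j\in J$ with $|j-k|>2D$.} All the pieces removed from $\gamma$, and all the pieces added to it, stay in $(k-2D,k+2D)$. If $j>k+2D$, the paths $\gamma^*$ and $\gamma$ have the same runs in $[j,\infty)$, in the same order. If $j<k-2D$, they have the same runs in $(-\infty,j)$, in the same order, as well as the same final height and the same total increment. In both cases they have the same $j$-profile and the same value of $I_{\ge j}$. Since $(\gamma,\gamma')$ does not match at $j$, neither does $(\gamma^*,\gamma')$.

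\smallskip
{\em Counting.} Let $\mathcal E_k$ be the event that the two paths match at $k$, and at no $j\in J$ with $|j-k|>2D$. We have shown that $(\gamma^*,\gamma')\in\mathcal E_k$.

Fix $\gamma'$ and $k$. Because $k$ is good, there are at most $C_Q$ possibilities for the pattern of $\gamma$, its central runs, and the two elements $\Delta_{k\pm D}$. Once these are fixed, all the pieces of $\gamma^*$ other than the low and high runs of $\gamma$ are prescribed, and their total length is at most $C_Q$. So $w(\gamma)\le C_Q\,w(\gamma^*)$, and $\gamma\mapsto\gamma^*$ is injective by Lemma~\ref{l:read}. Writing $\P$ for $\P_{x,y}\otimes\P_{x',y'}$, we obtain
\[
\P(\mathcal B)\le \frac CQ+C_Q\,\P(\mathcal E_k),\qquad k\in J.
\]
A pair of paths belongs to at most $4D+1$ of the events $\mathcal E_k$. Averaging over $k\in J$ gives $\P(\mathcal B)\le C/Q+C_Q/M$. It remains to let $M\to\infty$ and then $Q\to\infty$.
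\end{proof}

\subsection{Proof of Theorem~\ref{th3}.}
By reflection, Lemma~\ref{l:match} also holds with $-J$ in place of $J$. Given $\eta>0$, we can therefore choose $M$ such that $\kappa(x,x')\ge1-\eta$ and $\kappa(x',x)\ge1-\eta$ for all large $n,n'$. Lemma~\ref{l:exchange} then gives \eqref{e:ratio}. \qed

\section{Proof of Theorem~\ref{th4}.}\label{s6}

\subsection{Preliminary results}

\begin{lemma}\label{l:exit}
For every positive harmonic function $h$, the $h$-process converges almost surely to a point of $V_+\sqcup V_-$.
\end{lemma}
\begin{proof}
The expected number of visits to height $k$ under $\P_{x,y}$ is at most $1+\E_{x,y}(L_k)$. This means that
\begin{equation}\label{e:level}
\sum_{z:\,s(z)=k}G(x,z)G(z,y)\le\bigl(1+\E_{x,y}(L_k)\bigr)\,G(x,y).
\end{equation}
By Theorem~\ref{th1} and Fatou's lemma, $\sum_{s(z)=k}G(x,z)h(z)\le Ch(x)$ for every $h$ in the Martin boundary. By (M1) this holds for every positive harmonic $h$. In other words, $\E^h_x(L_k)\le C$ for all $k$.

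Almost surely, each height is then visited finitely often, and $\sum_k\lambda^{-|k|}L_k<\infty$. The steps being bounded, the height tends to $+\infty$ or to $-\infty$. In the first case the $V_+$-components of the increments are summable, by (G1). In the second case their $V_-$-components are summable.
\end{proof}

\begin{lemma}\label{l:minimal}
Each function $k_\xi$ is minimal, and the $k_\xi$-process converges almost surely to $\xi$, from any starting point.
\end{lemma}
\begin{proof}
By reflection we may assume that $\xi\in V_+$. Put $h=k_\xi$. For $j\ge0$, use \eqref{e:net} to choose $c_j\in A$ with $\|c_j-(\xi,0)\|_j\le\rho_0$, and let $z_j=(c_j,j)$. Then $z_j\to\xi$.

If $y_n\to\xi$, Theorem~\ref{th2} applies to $e,z_j,y_n$ with $\rho=\rho_0+1$, for all large $n$. In the limit, $G(e,z_j)h(z_j)\ge1/C$. As $G(z_j,z_j)\le(1-\theta)^{-1}$, we get
\[
\P^h_e(\text{the process visits }z_j)=\frac{G(e,z_j)\,h(z_j)}{G(z_j,z_j)}\ge\frac{1-\theta}{C}.
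\]
With positive probability, the $h$-process thus visits infinitely many of the points $z_j$. On this event $Z(n)\to\xi$ by Lemma~\ref{l:exit}, and hence $K(\cdot,Z(n))\to k_\xi$. By (M2) this limit is almost surely minimal, so $k_\xi$ is minimal. The event $\{Z(n)\to\xi\}$ is shift-invariant and has positive probability. By (M2) again, it has probability one from every starting point.
\end{proof}

\begin{lemma}\label{l:converse}
If a regular sequence satisfies $K(\cdot,y_n)\to k_\xi$, then $y_n\to\xi$.
\end{lemma}
\begin{proof}
We may assume that $\xi\in V_+$, and we put $h=k_\xi$. If $y_n\to\xi'$ for some $\xi'\in V_+$, then $k_{\xi'}=k_\xi$, and $\xi'=\xi$ by Lemma~\ref{l:minimal}.

Otherwise, either $s_\infty<+\infty$, or $s_\infty=+\infty$ and $b_n^+\to\infty$. Put $j=\max(s_\infty,0)$ in the first case and $j=0$ in the second. Let $s(x)\ge j$. Under $\P_{x,y_n}$, the path visits a height in $(j-r,j]$ with probability tending to one. This is obvious in the first case, and it follows from the reflection of Lemma~\ref{l:reach} in the second.

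Fix $a\in A$ with $a^+\ne0$, and put $g=(a,0)$. At the first visit of the path to a height $i\in(j-r,j]$, insert $\omega_i(-a)$. This operation is injective, and it produces a path from $gx$ to $y_n$. It multiplies the weight by at least a constant $c>0$ which does not depend on $x$ or $n$. Letting $n\to\infty$, we obtain
\[
h(gx)\ge c\,h(x)\qquad\text{whenever } s(x)\ge j .
\]

The function $h'(x)=h(gx)$ is harmonic. By Lemma~\ref{l:minimal}, the $h'$-process converges almost surely to $\xi-a^+$. Let $U$ be the set of points $(b,s)$ with $s\ge j$ and $|b^+-\xi|<|a^+|/2$. Then $\P^{h'}_e(Z(n)\in U)\to0$. On the other hand,
\[
\P^{h'}_e(Z(n)\in U)\ge\frac{c}{h(g)}\,\P^h_e(Z(n)\in U)\longrightarrow\frac c{h(g)}>0,
\]
which is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th4}.}
Let $h$ be minimal, with $h(e)=1$. Under $\P_e^h$, almost surely $K(\cdot,Z(n))\to h$ by (M2), and $Z(n)$ converges to some $\xi$ by Lemma~\ref{l:exit}. Hence $h=k_\xi$. Together with Lemma~\ref{l:minimal}, this shows that $\xi\mapsto k_\xi$ is a bijection onto the minimal boundary.

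Suppose that $K(\cdot,y_n)\to k_\xi$. No function $K(\cdot,y)$ is harmonic, so $(y_n)$ leaves every finite set. Every subsequence has a regular subsequence, which converges to $\xi$ by Lemma~\ref{l:converse}. This proves assertion (2).

Given a sequence $(\xi_n)$ in $V_+\sqcup V_-$, choose $y_n$ so close to $\xi_n$ that two conditions hold. First, $K(x,y_n)-k_{\xi_n}(x)\to0$ for every $x$. Second, $\pm s_n\ge n$ and $|b_n^\pm-\xi_n|\le1/n$ when $\xi_n\in V_\pm$. By assertion (2), $k_{\xi_n}\to k_\xi$ if and only if $\xi_n\to\xi$. This proves (1), and (3) follows from (M1). \qed

\section{Proofs of Theorems~\ref{th5} and \ref{th6}.}\label{s7}

\subsection{Proof of Theorem~\ref{th5}.}
Let $t>\inf R$, and choose $\alpha$ with $R(\alpha)<t$. The twisted measure $\mu_\alpha(g)=t^{-1}e^{\alpha s(g)}\mu(g)$ satisfies (A1)--(A3), with $\theta=R(\alpha)/t$. If $G$ is the Green function of $\mu/t$, the Green function of $\mu_\alpha$ is
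\[
G_\alpha(x,y)=e^{\alpha(s(y)-s(x))}G(x,y).
\]
The measures $\P_{x,y}$ and the inequality of Theorem~\ref{th2} are thus the same for both kernels. Their Martin kernels, and their harmonic functions, differ by the factor $e^{\alpha s(x)}$. All the conclusions therefore pass from $\mu_\alpha$ to $\mu/t$. Under (B2) we have $R(0)=1$ and $R'(0)=m\ne0$. So $\inf R<1$, and the value $t=1$ is allowed. \qed

\subsection{Proof of Theorem~\ref{th6}.}
(1) The subgroup $\pi(A)$ is dense in $\T$, because $A$ projects densely to $V_+$ and to $V_-$. If $a\in A$ and $a^+\ne0$, then $\pi(\vp^{-n}a)\to0$ and $(\vp^{-n}a)^+\to\infty$. Hence $f_\tau$ is defined for every $\tau\in\T$. By Theorem~\ref{th3} and a diagonal argument, it depends continuously on $\tau$. By Theorem~\ref{th4} it is not minimal.

Let $g=(a,k)$ act on $\T$ by $g\tau=\pi(a)+\vp^k\tau$. The identity $G(gx,gy)=G(x,y)$ gives
\begin{equation}\label{e:cocycle}
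f_{g\tau}(gx)=f_\tau(x)/f_\tau(g^{-1}).
\end{equation}
The equivalence relation $f_\tau=f_{\tau'}$ is therefore invariant under $\vp$ and under the translations by $\pi(A)$. Being closed, it is invariant under all translations of $\T$. Its classes are thus the cosets of a closed $\vp$-invariant subgroup $H_\mu$. The assertion follows by compactness.

\smallskip
(2) Let $\sigma\le1/2$, and choose $\alpha$ with $qe^\alpha+(1-q)e^{-\alpha}=2\sqrt{q(1-q)}$. The measure $e^{\alpha s(g)}\mu(g)$ satisfies (A3) with $\theta=\frac12+\sqrt{q(1-q)}$. It satisfies (A2) with $\eps=c\sigma$, for some $c>0$ independent of $\sigma$. By Theorem~\ref{th1},
\[
C_\sigma:=1+\sup_{x,y,k}\E_{x,y}(L_k)=O\bigl(\log^2(1/\sigma)\bigr).
\]

Suppose that $H_\mu=\T$, so that all the functions $f_\tau$ are equal to one function $f$. By \eqref{e:cocycle}, $\log f$ is a homomorphism from $\Gamma$ to $\R$. By Lemma~\ref{l:write}, the word length of $(na,0)$ is $O(\log n)$ for each $a\in A$. Hence $f(a,0)=1$ for all $a\in A$.

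Fix $\tau\in\T$ and a sequence $y_n=(b_n,s_n)$ defining $f_\tau$. For $j\in\Z$ and $b\in B$, let $X_{j,b}$ be the number of steps $(b,0)$ taken from height $j$, and put $g=(\vp^jb,0)$. A step $(b,0)$ from a point $z$ of height $j$ leads to $gz$. By \eqref{e:level},
\[
\E_{e,y_n}(X_{j,b})=\frac{\sigma}{|B|}\sum_{s(z)=j}\frac{G(e,z)\,G(z,g^{-1}y_n)}{G(e,y_n)}\le\frac{\sigma C_\sigma}{|B|}\,K(g,y_n).
\]
Here $K(g,y_n)\to f(g)=1$.

Equip $\T$ with the quotient of the distance $\|v-v'\|_0$. Using the first expression for $\pi$ when $j\ge0$, and the second when $j<0$, we see that $\pi(\vp^jb)$ lies within $C_1\lambda^{-|j|}$ of $0$ for all $b\in B$. The constant $C_1$ does not depend on $\sigma$. Every path from $e$ to $y_n$ satisfies $b_n=\sum_{j,b}X_{j,b}\,\vp^jb$. Consequently
\[
\operatorname{dist}\bigl(\pi(b_n),0\bigr)\le C_1\sum_{j\in\Z}\lambda^{-|j|}\sum_{b\in B}\E_{e,y_n}(X_{j,b}).
\]
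The inner sums are at most $C_\sigma$, so we may pass to the upper limit term by term. This gives
\[
\operatorname{dist}(\tau,0)\le C_1\,\frac{\lambda+1}{\lambda-1}\,\sigma C_\sigma\qquad\text{for every }\tau\in\T .
\]
The group $\T$ is non-trivial, since $A$ is discrete and $V$ is not. As $\sigma C_\sigma\to0$, the last inequality fails for all small $\sigma$. Theorem~\ref{th6} is proved. \qed

\begin{thebibliography}{99}

\bibitem{Ancona} A.~Ancona, \emph{Positive harmonic functions and hyperbolicity}, Potential theory, surveys and problems (Prague, 1987), Lecture Notes in Math. 1344, Springer, 1988, 1--23.

\bibitem{BSSW} A.~Bendikov, L.~Saloff-Coste, M.~Salvatori and W.~Woess, \emph{Brownian motion on treebolic space: positive harmonic functions}, Ann. Inst. Fourier \textbf{66} (2016), 1691--1731.

\bibitem{BE} P.~Bougerol and L.~\'Elie, \emph{Existence of positive harmonic functions on groups and on covering manifolds}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{31} (1995), 59--80.

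\bibitem{BSW} S.~Brofferio, M.~Salvatori and W.~Woess, \emph{Brownian motion and harmonic functions on Sol$(p,q)$}, Int. Math. Res. Not. (2012), 5182--5218.

\bibitem{BW05} S.~Brofferio and W.~Woess, \emph{Green kernel estimates and the full Martin boundary for random walks on lamplighter groups and Diestel--Leader graphs}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{41} (2005), 1101--1123.

\bibitem{BW06} S.~Brofferio and W.~Woess, \emph{Positive harmonic functions for semi-isotropic random walks on trees, lamplighter groups, and DL-graphs}, Potential Anal. \textbf{24} (2006), 245--265.

\bibitem{Dynkin} E.~B. Dynkin, \emph{Boundary theory of Markov processes (the discrete case)}, Russian Math. Surveys \textbf{24} (1969), no.~2, 1--42.

\bibitem{DM} E.~B. Dynkin and M.~B. Malyutov, \emph{Random walk on groups with a finite number of generators}, Soviet Math. Dokl. \textbf{2} (1961), 399--402.

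\bibitem{FM} R.~D. Foley and D.~R. McDonald, \emph{Bridges and networks: exact asymptotics}, Ann. Appl. Probab. \textbf{15} (2005), 542--586.

\bibitem{IR08} I.~Ignatiouk-Robert, \emph{Martin boundary of a killed random walk on a half-space}, J. Theoret. Probab. \textbf{21} (2008), 35--68.

\bibitem{IR20} I.~Ignatiouk-Robert, \emph{Martin boundary of a killed non-centered random walk in a general cone}, arXiv:2006.15870 (2020).

\bibitem{Kai} V.~A. Kaimanovich, \emph{Poisson boundaries of random walks on discrete solvable groups}, Probability measures on groups X, Plenum, 1991, 205--238.

\bibitem{KV} V.~A. Kaimanovich and A.~M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

\bibitem{LS} D.~Lind and K.~Schmidt, \emph{Homoclinic points of algebraic $\Z^d$-actions}, J. Amer. Math. Soc. \textbf{12} (1999), 953--980.

\bibitem{MS} N.~Madras and G.~Slade, \emph{The self-avoiding walk}, Birkh\"auser, 1993.

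\bibitem{Margulis} G.~A. Margulis, \emph{Positive harmonic functions on nilpotent groups}, Soviet Math. Dokl. \textbf{7} (1966), 241--244.

\bibitem{NS} P.~Ney and F.~Spitzer, \emph{The Martin boundary for random walk}, Trans. Amer. Math. Soc. \textbf{121} (1966), 116--132.

\bibitem{Woess} W.~Woess, \emph{Random walks on infinite graphs and groups}, Cambridge University Press, 2000.

\bibitem{Woess05} W.~Woess, \emph{Lamplighters, Diestel--Leader graphs, random walks, and harmonic functions}, Combin. Probab. Comput. \textbf{14} (2005), 415--433.

\end{thebibliography}
\end{document}
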